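\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTl}{\mathrm{OPT}_{\mathrm{loc}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\top}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{EPTAS for Low-Rank Approximation with Monotone Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
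\maketitle

\begin{abstract}
We study the problem of fitting a matrix of rank $k$, in least squares, to the observed entries of an incomplete matrix. The missing data are monotone if a prefix of every row is observed, and laminar if the observed sets of any two rows are nested or disjoint. For all laminar patterns we give a deterministic algorithm that finds a $(1+\epsilon)$-approximate solution of rank at most $k$ in time $2^{\poly(k/\epsilon)}$ times a polynomial in the input length. (If the optimum is zero, the error can be made arbitrarily small.) The algorithm needs no incoherence or other assumption on the entries. It also gives an efficient approximation scheme for the nearest quasiseparable matrix of order $k$. We show that monotone patterns admit no FPTAS unless $\mathrm{P}=\mathrm{NP}$, even for $k=1$.
\end{abstract}

\section{Introduction}

Low-rank approximation is a basic tool of statistics and numerical linear algebra. When the whole matrix is known, the singular value decomposition gives the best approximation of rank $k$. When entries are missing, the problem becomes NP-hard already for $k=1$~\cite{GG11}.

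Missing entries often have structure. A participant who leaves a longitudinal study misses all later measurements. In panel data with staggered adoption, the untreated outcomes of a unit are seen only until its treatment starts. In both cases a prefix of every row is observed. This is the \emph{monotone} pattern, one of the standard patterns of missing data~\cite{LR02,Athey21}.

Formally, we are given a rational $n\times d$ matrix $A$ and, for each row $j$, a nonempty set $O_j\subseteq[d]=\{1,\dots,d\}$ of observed columns. We put
\[
\cost(L)=\sum_{j\in[n]}\sum_{i\in O_j}(A_{ji}-L_{ji})^2,
\qquad
\OPT=\inf\{\cost(L): \operatorname{rank}L\le k\}.
\]
The pattern is \emph{laminar} if any two of the sets $O_j$ are nested or disjoint. Monotone patterns are laminar. Even for them the infimum need not be attained. For $k=1$ and the rows $(0,1)$ and $(1,?)$, the rows $(t,1)$ and $(1,1/t)$ have cost $t^2$, but no solution has cost zero.

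Musco, Musco, and Woodruff~\cite{MMW21} asked whether common patterns admit provable algorithms without incoherence or similar assumptions. They singled out the triangular pattern as one on which the known relative-error algorithms are not polynomial, since its mask has full rank. Their own algorithm for monotone patterns increases the rank and has additive error. Our main result removes both relaxations. Throughout, $N$ is the bit length of the input.

\begin{theorem}\label{thm:main}
Given an instance with a laminar pattern, an integer $k\ge1$, and rationals $\epsilon,\delta\in(0,1/2]$, a matrix $L$ of rank at most $k$ with
$\cost(L)\le(1+\epsilon)\OPT+\delta$
can be computed deterministically in time
\[
2^{\Oh\left(\frac{k^2}{\epsilon^4}\log\frac k\epsilon\right)}\cdot\poly(N,\log(1/\delta)).
\]
If $\OPT>0$, then $\delta$ can be omitted from both the guarantee and the running time.
\end{theorem}

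The triangular pattern also arises in numerical analysis. A square matrix is \emph{quasiseparable of order $k$} if every submatrix lying strictly below or strictly above the diagonal has rank at most $k$. The lower triangular ones are the input-output maps of time-varying linear systems with $k$ states~\cite{DV98}, which include the state space layers of sequence models~\cite{DG24}.

\begin{corollary}\label{cor:qs}
Given a rational square matrix $M$, a quasiseparable matrix of order $k$ whose squared Frobenius distance to $M$ is within a factor $1+\epsilon$ of the minimum can be computed in time $2^{\Oh(\frac{k^2}{\epsilon^4}\log\frac k\epsilon)}\poly(N)$.
\end{corollary}

The dependence on $1/\epsilon$ in Theorem~\ref{thm:main} cannot be made polynomial.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, there is no $(1+\epsilon)$-approximation algorithm with running time $\poly(N,1/\epsilon)$, even for $k=1$, monotone patterns, and instances with $\OPT>0$.
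\end{theorem}

\subsection{Related Work}

The two closest papers are~\cite{RSW16} and~\cite{MMW21}. Razenshteyn, Song, and Woodruff~\cite{RSW16} gave $(1+\epsilon)$-approximations for weighted low-rank approximation of $n\times n$ matrices. They run in time $2^{\poly(rk/\epsilon)}\poly(n)$ if the weight matrix has $r$ distinct columns, and in time $n^{\poly(rk/\epsilon)}$ if it has rank $r$. For the triangular pattern, $r=n$. For monotone patterns, Musco et al.~\cite{MMW21} obtain rank $k\cdot\poly(\log n/\epsilon)$ in polynomial time. Their additive error is of order $\epsilon$ times the sum of two squared norms: that of the observed data, and that of an optimal solution on the unobserved entries. Woodruff and Yasuda~\cite{WY24} obtain relative error with a different kind of output. It is the entrywise quotient of a matrix of rank $rk$ by the weights, and in general it does not have low rank.

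For time-varying systems, optimal model reduction is known in the Hankel norm~\cite{DV98}. For a least-squares criterion, Melchior, Van Dooren, and Gallivan~\cite{MVG14} derived gradients and a fixed-point iteration. Amsel et al.~\cite{Amsel25} gave a logarithmic approximation for the related class of hierarchically semiseparable matrices, and Yesypenko~\cite{Yes26} proved a bound that grows with the tree depth for $\mathcal H^2$ matrices. We know of no earlier approximation scheme for the problems of Theorem~\ref{thm:main} or Corollary~\ref{cor:qs}, even for $k=1$.

Our proof uses several known tools. Nested orthonormal bases are the standard representation of quasiseparable matrices~\cite{DV98}. The shrinking step in Lemma~\ref{lem:sketch} is that of the Frequent Directions sketch~\cite{Lib13,GLPW16}. The dynamic program combines trimming of states~\cite{IK75} with a balanced tree decomposition of the kind used for top trees~\cite{AHLT05}, which limits the accumulation of errors as in the merge-and-reduce method~\cite{BS80}. Solvers for small polynomial systems were applied to weighted approximation in~\cite{RSW16}.

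\subsection{Overview of the Algorithm}

A laminar pattern defines a binary tree on the columns. A solution amounts to a subspace of dimension at most $k$ at every node, contained in the sum of the subspaces at the two children. We first run Frequent Directions up the tree with $K=\Oh(k/\epsilon^2)$ directions. We show that this preserves the cost of \emph{every} solution within a factor $1\pm\Oh(\epsilon)$, whatever the depth of the tree. Afterwards a subspace is described by a $K\times k$ matrix.

Rounding these matrices to a coarse grid does not work. The data can be exponentially larger than $\OPT$, so a small rotation can be very expensive. Moreover, the tree can have depth $d-1$, and errors accumulate along it.

We therefore record what a solution discards instead of what it keeps. Each node buys a positive semidefinite matrix at a linear price, and the purchases are passed up the tree and added. The total at every node must have at most $k$ eigenvalues below $1$. This covering problem is an exact reformulation of the sketched problem. Its advantage is that the constraints do not involve the prices. If they hold only with $1-\epsilon$ in place of $1$, we scale all purchases by $1/(1-\epsilon)$ and lose only that factor. So the constraints can be checked with low precision, however large the data are. A decomposition of the tree of depth $\Oh(\log d)$ then leads to tables of size $(K\log d)^{\Oh(K^2)}$, which is at most $2^{\Oh(K^2\log K)}d$.

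\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the positive semidefinite order, and $X\oplus X'$ for a block diagonal matrix. Eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are listed in \emph{increasing} order. A \emph{contraction} is a matrix of norm at most $1$. A $2r\times r$ matrix is \emph{regular} if its upper and lower $r\times r$ halves are invertible.

We may assume $k<d$. We fix
\[
\rho=1/\lceil 10/\epsilon\rceil,\qquad K=2k/\rho^2,
\]
and a precision $\zeta\in(0,1)$, which is a power of two chosen in Section~\ref{sec:algo}. \emph{FPT time} means $2^{\Oh(K^2\log K)}$ times a polynomial of absolute degree in $N$, $\log(1/\zeta)$, and the bit length of any further input.

\subsection{Small Polynomial Systems}

We use the following result of real algebraic geometry; see~\cite[Chapter 13]{BPR06} and~\cite{Ren92}.

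\begin{proposition}\label{prop:bpr}
Let $s\ge2$ rational polynomials of degree at most two in $v$ variables be given, with total bit length $\ell$. They realize $s^{\Oh(v)}$ sign patterns on $\R^v$. In time $s^{\Oh(v)}\poly(\ell,b)$ one can list these patterns, each with a rational point within distance $2^{-b}$ of a point realizing it.
\end{proposition}

\begin{observation}\label{obs:round}
Consider a solvable system of $\Oh(K^2)$ rational quadratic equations in $\Oh(K^2)$ unknowns. Suppose that it forces a $2r\times r$ matrix $X$ of unknowns to be a contraction, where $r\le K$. Given a power of two $\omega<1$, we can compute in FPT time a regular contraction within distance $\omega$ of the value of $X$ in some solution. Its entries are dyadic numbers with $\Oh(\log(K/\omega))$ bits.
\end{observation}

\begin{proof}
Use Proposition~\ref{prop:bpr} to find a dyadic matrix within $\omega/4$ of $(1-\omega/2)X$. Add $tI$ to both halves. Their determinants are monic polynomials of degree $r$ in $t$. Hence among any $2r+1$ dyadic values $t\in[0,\omega/8]$, one makes both nonzero.
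\end{proof}

\subsection{Laminar Patterns and Frames}

We set the unobserved entries of $A$ to zero and denote row $j$ by $a_j^\T$. Extend the sets $O_j$ to a binary tree whose nodes are subsets of $[d]$. The root is $[d]$, the leaves are the singletons, and every internal node $\nu$ is the disjoint union of its children $\nu'$ and $\nu''$. There are $m=2d-1$ nodes. Let $I_\nu$ be the coordinate projection of $\R^d$ onto $\nu$.

The \emph{block} of a matrix at $\nu$ is its submatrix with rows $\{j:O_j\supseteq\nu\}$ and columns $\nu$. A matrix is \emph{locally of rank $k$} if all its blocks have rank at most $k$. Let $\OPTl$ be the minimum cost of such a matrix. It is attained, because the conditions are closed and involve only observed entries. Clearly $\OPTl\le\OPT\le\|A\|_F^2$. We will compete against $\OPTl$.

\begin{definition}[\textbf{Frame}]
An \emph{$r$-frame} $V$ consists of a contraction $Q_\nu\in\R^{2r\times r}$ for each internal node $\nu$. It defines matrices $V_\nu\in\R^{d\times r}$ by
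\[
V_{\{i\}}=e_ie_1^\T,\qquad V_\nu=[V_{\nu'},V_{\nu''}]\,Q_\nu .
\]
The frame is \emph{regular} if all $Q_\nu$ are regular. Its \emph{value} is $c(V)=\sum_j\big(\|a_j\|^2-\|V_{O_j}^\T a_j\|^2\big)$.
\end{definition}

By induction, $V_\nu$ is a contraction whose rows outside $\nu$ vanish. For nodes $\mu\subseteq\nu$ we have
\begin{equation}\label{eq:restrict}
I_\mu V_\nu=V_\mu B_{\mu\nu},
\end{equation}
where the \emph{transfer matrix} $B_{\mu\nu}$ is the product of the halves of the matrices $Q$ along the path from $\mu$ to $\nu$. Transfer matrices are contractions, and $B_{\nu\nu}=I$.

\begin{lemma}\label{lem:frames}
There is a $k$-frame of value at most $\OPTl$. Conversely, from a regular rational $k$-frame $V$ we can compute in polynomial time a matrix $L$ of rank at most $k$ with $\cost(L)\le c(V)$.
\end{lemma}

\begin{proof}
Let a matrix with rows $\ell_j^\T$ attain $\OPTl$. For internal $\nu$, let $\mathcal S_\nu$ be spanned by the vectors $I_\nu\ell_j$ with $O_j\supseteq\nu$, and let $\mathcal S_{\{i\}}=\R e_i$. Then $\dim\mathcal S_\nu\le k$ and $\mathcal S_\nu\subseteq\mathcal S_{\nu'}+\mathcal S_{\nu''}$. Let the columns of $V_\nu$ be an orthonormal basis of $\mathcal S_\nu$ padded with zeros, and put $Q_\nu=[V_{\nu'},V_{\nu''}]^\T V_\nu$. This is a frame. Row $j$ contributes $\operatorname{dist}(a_j,\mathcal S_{O_j})^2$ to its value, which is at most $\|a_j-I_{O_j}\ell_j\|^2$.

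For the converse, all transfer matrices of a regular frame are invertible. By~\eqref{eq:restrict}, the matrices $I_\nu V_{[d]}$ and $V_\nu$ have the same column space. Fit each row of $A$ by least squares with a vector in the column space of $V_{[d]}$. The error of row $j$ is the squared distance from $a_j$ to the column space of $V_{O_j}$. As $V_{O_j}$ is a contraction, this is at most $\|a_j\|^2-\|V_{O_j}^\T a_j\|^2$.
\end{proof}

\section{Reducing to a Covering Problem}

\subsection{Sketching the Instance}

Let $R$ be a $K$-frame with contractions $W_\nu$. For a $k$-frame $V$ with contractions $Q_\nu$, put $\alpha_\nu=R_\nu^\T V_\nu$. This is a $K\times k$ contraction. It equals $e_1e_1^\T$ at the leaves, and at internal nodes
\begin{equation}\label{eq:alpha}
\alpha_\nu=W_\nu^\T(\alpha_{\nu'}\oplus\alpha_{\nu''})Q_\nu .
\end{equation}
Let $f_j=R_{O_j}^\T a_j$ and $C_\nu=\sum_{j:O_j=\nu}f_jf_j^\T$. The \emph{sketched value} of $V$ is
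\[
\hat c(V)=\sum_j\big(\|a_j\|^2-\|\alpha_{O_j}^\T f_j\|^2\big)=c(R)+\sum_\nu\tr\big(C_\nu(I-\alpha_\nu\alpha_\nu^\T)\big).
\]
Both terms on the right are nonnegative.

\begin{lemma}\label{lem:sketch}
In FPT time we can compute a rational $K$-frame $R$, of bit length $\poly(N,K,\log(1/\zeta))$, such that every $k$-frame $V$ satisfies
\[
|c(V)-\hat c(V)|\le\rho\,\hat c(V)+2kd\zeta/\rho .
\]
\end{lemma}

\begin{proof}
Let $A_\mu$ consist of the rows $a_j^\T$ with $O_j\supseteq\mu$. For internal $\mu$ put
\[
T_\mu=[R_{\mu'},R_{\mu''}],\qquad U_\mu=T_\mu(I-W_\mu W_\mu^\T)^{1/2}.
\]
Working from the leaves upwards, we choose $W_\mu$ so that
\begin{equation}\label{eq:flat}
\|A_\mu U_\mu\|^2\le\|A_\mu U_\mu\|_F^2/K+\zeta .
\end{equation}
Put $G=T_\mu^\T A_\mu^\T A_\mu T_\mu$. The two squared norms in~\eqref{eq:flat} are the norm and the trace of $G^{1/2}(I-W_\mu W_\mu^\T)G^{1/2}$. Let $g_1\ge\dots\ge g_{2K}$ be the eigenvalues of $G$, with orthonormal eigenvectors $w_i$. Let $W$ have the columns $\sqrt{1-g_{K+1}/g_i}\,w_i$ for $i\le K$, with a zero column if $g_i=0$. Then $G^{1/2}(I-WW^\T)G^{1/2}$ has the eigenvalues $\min(g_i,g_{K+1})$, so its norm is at most $1/K$ times its trace. Therefore the system
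\[
WW^\T+SS^\T=I,\qquad \tfrac1K\tr(S^\T GS)\,I-S^\T GS=MM^\T
\]
in the unknown matrices $W,S,M$ is solvable. Every solution satisfies~\eqref{eq:flat} without the term $\zeta$. Moving the contraction $W$ by $\omega$ changes each squared norm by at most $2\omega\tr G\le2\omega\|A\|_F^2$. So Observation~\ref{obs:round} with $\omega\le\zeta/(4\|A\|_F^2+4)$ supplies $W_\mu$. The same $\omega$ serves at all nodes, so the bit lengths stay polynomial.

We have $R_\mu R_\mu^\T=R_{\mu'}R_{\mu'}^\T+R_{\mu''}R_{\mu''}^\T-U_\mu U_\mu^\T$. By induction,
\begin{equation}\label{eq:telescope}
I_\nu=R_\nu R_\nu^\T+\sum_{\mu\subseteq\nu}U_\mu U_\mu^\T,
\qquad\text{and so}\qquad
c(R)=\sum_\mu\|A_\mu U_\mu\|_F^2,
\end{equation}
where the sums run over internal nodes.

Now fix $V$. Let $\Pi_\mu$ be the orthogonal projection onto the column space of $U_\mu^\T V_\mu$. It has rank at most $k$. By~\eqref{eq:restrict}, we have $\Pi_\mu U_\mu^\T V_\nu=U_\mu^\T V_\nu$ for \emph{all} $\nu\supseteq\mu$.

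Consider a row $j$, and write $\nu=O_j$ and $\alpha=\alpha_\nu$. Stack the matrices $U_\mu^\T V_\nu$ for $\mu\subseteq\nu$ into $\Gamma$, and stack the vectors $\Pi_\mu U_\mu^\T a_j$ into $x_j$. Then~\eqref{eq:telescope} gives
\[
V_\nu^\T a_j=\alpha^\T f_j+\Gamma^\T x_j,\qquad \Gamma^\T\Gamma=V_\nu^\T V_\nu-\alpha^\T\alpha\preceq I-\alpha^\T\alpha .
\]
Put $X=\alpha\alpha^\T$ and $F_j=f_j^\T(I-X)f_j$. Since $X-X^2\preceq I-X$, we have
$\|\Gamma\alpha^\T f_j\|^2\le f_j^\T(X-X^2)f_j\le F_j$. Also $\|\Gamma\|\le1$. Hence
\[
\big|\|V_\nu^\T a_j\|^2-\|\alpha^\T f_j\|^2\big|\le2\sqrt{F_j}\,\|x_j\|+\|x_j\|^2\le\rho F_j+\tfrac2\rho\|x_j\|^2 .
\]
By~\eqref{eq:flat} and~\eqref{eq:telescope},
\[
\sum_j\|x_j\|^2=\sum_\mu\|A_\mu U_\mu\Pi_\mu\|_F^2\le k\sum_\mu\|A_\mu U_\mu\|^2\le\tfrac kK\,c(R)+kd\zeta .
\]
The lemma follows, because $k/K=\rho^2/2$ and $\hat c(V)=c(R)+\sum_jF_j$.
\end{proof}

From now on $R$ is the frame of Lemma~\ref{lem:sketch}, and $\Phi_{\mu\nu}$ are its transfer matrices.

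\subsection{Covers}

Put $E_\nu=I-W_\nu^\T W_\nu$ at internal nodes and $E_\nu=I-e_1e_1^\T$ at leaves. These are positive semidefinite $K\times K$ matrices.

\begin{definition}[\textbf{Cover}]
A \emph{purchase} $\Delta$ is a family of symmetric matrices $\Delta_\nu\succeq E_\nu$, one for each node. Its \emph{totals} and its \emph{price} are
\[
Y_\nu=\sum_{\mu\subseteq\nu}\Phi_{\mu\nu}^\T\Delta_\mu\Phi_{\mu\nu},\qquad
\price(\Delta)=\sum_\nu\tr(C_\nu Y_\nu).
\]
A purchase is a \emph{cover} if $\lambda_{k+1}(Y_\nu)\ge1$ for all $\nu$. A cover is \emph{reduced} if $Y_\nu\preceq I$ for all $\nu$.
\end{definition}

Equivalently, $Y_\nu=\Delta_\nu$ at leaves and $Y_\nu=\Delta_\nu+W_\nu^\T(Y_{\nu'}\oplus Y_{\nu''})W_\nu$ at internal nodes. The price splits over the nodes:
\[
\price(\Delta)=\sum_\mu\tr(\hat C_\mu\Delta_\mu),\qquad \hat C_\mu=\sum_{\nu\supseteq\mu}\Phi_{\mu\nu}C_\nu\Phi_{\mu\nu}^\T\succeq0 .
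\]

\begin{lemma}\label{lem:cover}
For every $k$-frame $V$ there is a reduced cover $\Delta$ with $c(R)+\price(\Delta)=\hat c(V)$. Conversely, from a rational cover $\Delta$ we can compute in FPT time a regular rational $k$-frame $V$ with
\[
\hat c(V)\le c(R)+\price(\Delta)+2d\zeta\|A\|_F^2 .
\]
\end{lemma}

\begin{proof}
For internal $\nu$ write $M_\nu=W_\nu^\T(\alpha_{\nu'}\oplus\alpha_{\nu''})$, so that $\alpha_\nu=M_\nu Q_\nu$ by~\eqref{eq:alpha}.

Given $V$, put $\Delta_\nu=E_\nu$ at leaves and $\Delta_\nu=E_\nu+M_\nu(I-Q_\nu Q_\nu^\T)M_\nu^\T$ at internal nodes. By induction, $Y_\nu=I-\alpha_\nu\alpha_\nu^\T$. Since $\alpha_\nu$ has $k$ columns, this is a reduced cover, and its price is as stated.

Given a cover, we choose the matrices $Q_\nu$ from the leaves upwards so that
\begin{equation}\label{eq:invariant}
\alpha_\nu\alpha_\nu^\T\succeq I-Y_\nu-2t_\nu\zeta I,
\end{equation}
where $t_\nu<d$ is the height of $\nu$. This suffices, since $\sum_\nu\tr C_\nu\le\|A\|_F^2$. At a leaf, \eqref{eq:invariant} follows from $\Delta_\nu\succeq E_\nu$. At an internal node, the inequalities for the children and $W_\nu^\T W_\nu\succeq I-\Delta_\nu$ give
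\[
M_\nu M_\nu^\T\succeq I-Y_\nu-2(t_\nu-1)\zeta I .
\]
Put $\Psi=I-Y_\nu-(2t_\nu-1)\zeta I$ and $S=M_\nu M_\nu^\T-\Psi$. Then $S\succeq\zeta I$. By the cover condition, $\Psi$ has at most $k$ positive eigenvalues. By Sylvester's law of inertia, so does
\[
S^{-1/2}\Psi S^{-1/2}=S^{-1/2}M_\nu M_\nu^\T S^{-1/2}-I .
\]
Thus $S^{-1/2}M_\nu$ has at most $k$ singular values above $1$. Let the columns of $Q$ be its top $k$ right singular vectors. Then $M_\nu(I-QQ^\T)M_\nu^\T\preceq S$, that is, $M_\nu QQ^\T M_\nu^\T\succeq\Psi$. Hence the system
\[
Q^\T Q=I,\qquad M_\nu QQ^\T M_\nu^\T-\Psi=XX^\T
\]
in the unknowns $Q,X$ is solvable. Observation~\ref{obs:round} gives a regular contraction $Q_\nu$ within $\zeta/2$ of a solution. As $\|M_\nu\|\le1$, we get $M_\nu Q_\nu Q_\nu^\T M_\nu^\T\succeq\Psi-\zeta I$, which is~\eqref{eq:invariant}.
\end{proof}

\section{Finding a Cheap Cover}\label{sec:dp}

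The main technical step is the following lemma.

\begin{lemma}\label{lem:dp}
There is an FPT-time algorithm that, given a rational $\theta>0$, returns a rational cover or reports failure. If there is a reduced cover $\Delta^*$ with $\price(\Delta^*)\le\theta$, then it returns a cover of price at most $(\price(\Delta^*)+\rho\theta)/(1-\rho)$. The bit length of the cover is polynomial in $N$, $K$, $\log(1/\zeta)$, and the bit length of $\theta$.
\end{lemma}

\subsection{Overview of the Proof}

We split the tree recursively into connected pieces and keep a few partial purchases for each piece. The constraints inside a piece depend on the totals entering it from below. We guess these totals on a grid. An additive error is acceptable here, since every constraint is affected by only one guess per level of the recursion.

The contribution leaving a piece needs more care. The total at one node can depend on $\Omega(d)$ pieces of the same level, so equal additive errors in all of them would be too large. We therefore keep each contribution with a \emph{relative} error. We measure this error after the contribution has been transferred to the top of each enclosing piece, of which there are $\Oh(\log d)$. At such a node the true contributions add up to at most $I$, so the relative errors add up to a small additive error.

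\subsection{Pieces and Signatures}

Let $P$ be a connected set of nodes. Its \emph{top} is its inclusion-maximal node. Its \emph{holes} are the nodes outside $P$ whose parent is in $P$. The holes are pairwise disjoint as subsets of $[d]$. Deleting a tree edge inside $P$ splits it into a \emph{lower} and an \emph{upper} part. The top of the lower part becomes a hole of the upper part.

\begin{lemma}\label{lem:split}
In polynomial time, the tree can be split recursively into single nodes so that the recursion has depth $H=\Oh(\log d)$ and every set that occurs has at most three holes.
\end{lemma}

\begin{proof}
Let $|P|\ge2$. Suppose that $P$ has at most two holes. Since the maximum degree is three, the edge from a centroid to its largest branch leaves parts of size at most $(2|P|+1)/3\le5|P|/6$. We delete this edge. Both parts have at most three holes.

Suppose that $P$ has three holes. Let $\nu$ be a minimal node of $P$ containing at least two of them. Each child of $\nu$ contains at most one hole, so $\nu$ contains exactly two and is not the top. Deleting the edge above $\nu$ leaves two parts with two holes each. Thus the size drops by a constant factor at least every second step.
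\end{proof}

The sets occurring in this recursion are the \emph{pieces}; there are $2m-1$ of them. The \emph{level} $h(P)$ is $0$ for a single node, and otherwise it is one more than the larger level of the two parts. Put
\[
\sigma=\frac{\rho}{H+2},\qquad \gamma=\frac{\sigma}{8K^2(H+2)} .
\]

A \emph{purchase on $P$} is a family $\Delta=(\Delta_\mu)_{\mu\in P}$ with $\Delta_\mu\succeq E_\mu$. For a node $\tau$ containing the top of $P$, let
\[
Z_\tau(\Delta)=\sum_{\mu\in P}\Phi_{\mu\tau}^\T\Delta_\mu\Phi_{\mu\tau},\qquad
\price(\Delta)=\sum_{\mu\in P}\tr(\hat C_\mu\Delta_\mu).
\]
The \emph{statistics} of $P$ are the following functions $\varphi$ of $\Delta$. Each has a \emph{majorant} $w_\varphi\ge|\varphi|$.
\begin{itemize}
\item The function $\price(\Delta)/\theta$, which is its own majorant.
\item The entries of $Z_\tau(\Delta)/K$, where $\tau$ is the top of a piece containing $P$ (possibly $P$ itself). Their majorant is $\tr Z_\tau(\Delta)/K$.
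\end{itemize}
There are $\Oh(K^2H)$ statistics. A statistic of $P$ is also a statistic of both its parts. The statistic and its majorant are both additive over the parts.

The \emph{thresholds} are $0$ and the numbers $\pm\frac\gamma m(1+\gamma)^i$ for $i=0,1,\dots$, up to the first $i$ at which the absolute value exceeds $3$. The \emph{signature} of $\Delta$ lists the sign of $\varphi(\Delta)-z$ for every statistic $\varphi$ and every threshold $z$. If $\Delta$ and $\Delta'$ have the same signature and $|\varphi(\Delta)|\le3$, then
\begin{equation}\label{eq:float}
|\varphi(\Delta')-\varphi(\Delta)|\le\gamma\max\big(|\varphi(\Delta)|,1/m\big).
\end{equation}

\begin{observation}\label{obs:count}
A piece has $(K\log d)^{\Oh(K^2)}$ signatures.
\end{observation}

\begin{proof}
Let $\nu$ be the top of the piece. Since $Z_\tau=\Phi_{\nu\tau}^\T Z_\nu\Phi_{\nu\tau}$, all statistics are linear in the $K^2+1$ numbers given by $Z_\nu$ and the price. Since $1/\rho\le K$, there are $(K\log d)^{\Oh(1)}$ pairs of a statistic and a threshold. Apply Proposition~\ref{prop:bpr}.
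\end{proof}

Let $\mathcal G$ be the set of symmetric $K\times K$ matrices whose entries are multiples of $\sigma/(4K)$ in $[-2,2]$. It has size $(K\log d)^{\Oh(K^2)}$. For every $Y$ with $0\preceq Y\preceq I$ there is $\Lambda\in\mathcal G$ with
\begin{equation}\label{eq:grid}
Y\preceq\Lambda\preceq Y+\tfrac\sigma2I ,
\end{equation}
obtained by rounding each entry of $Y+\frac\sigma4I$ to the nearest multiple. A \emph{labeling} $\Lambda$ of $P$ assigns a matrix $\Lambda_\eta\in\mathcal G$ to each hole $\eta$. For a purchase $\Delta$ on $P$ and a node $\nu\in P$, define
\[
Y_\nu(\Delta,\Lambda)=\sum_{\mu\in P,\ \mu\subseteq\nu}\Phi_{\mu\nu}^\T\Delta_\mu\Phi_{\mu\nu}+\sum_{\text{holes }\eta\subset\nu}\Phi_{\eta\nu}^\T\Lambda_\eta\Phi_{\eta\nu}.
\]
If $\Delta$ is the restriction of a purchase on the whole tree and each $\Lambda_\eta$ is replaced by the total $Y_\eta$, then this expression equals the total $Y_\nu$.

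\subsection{Proof of Lemma~\ref{lem:dp}}

For every piece $P$ and labeling $\Lambda$ we compute a table $\mathcal T(P,\Lambda)$ of rational purchases on $P$.

\paragraph{Single nodes.}
Let $P=\{\nu\}$. Write $\Delta_\nu=E_\nu+SS^\T$ with an unknown $K\times K$ matrix $S$. Apply Proposition~\ref{prop:bpr} to the polynomials $\varphi(\Delta)-z$ and $\|S\|_F^2-K$. For each sign pattern with $\|S\|_F^2\le K$, take a dyadic approximation of a point realizing it, close enough that every statistic changes by at most $\gamma/m$. Polynomially many bits suffice. The table $\mathcal T(P,\Lambda)$ consists of those resulting purchases that satisfy
\begin{equation}\label{eq:leaftest}
\lambda_{k+1}(Y_\nu(\Delta,\Lambda))\ge1-\sigma .
\end{equation}

\paragraph{Larger pieces.}
Let $P$ have lower part $P_1$, with top $\eta$, and upper part $P_2$. The labeling $\Lambda$ restricts to a labeling $\Lambda^1$ of $P_1$. Together with a choice of $\Lambda_\eta\in\mathcal G$, it gives a labeling $\Lambda^2$ of $P_2$. Go through all choices of $\Lambda_\eta$, of $\Delta^1\in\mathcal T(P_1,\Lambda^1)$, and of $\Delta^2\in\mathcal T(P_2,\Lambda^2)$. The union of $\Delta^1$ and $\Delta^2$ is a \emph{candidate} if
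\begin{equation}\label{eq:mergetest}
\Lambda_\eta\preceq Y_\eta(\Delta^1,\Lambda^1)+\sigma I .
\end{equation}
The table $\mathcal T(P,\Lambda)$ keeps one candidate for each signature that occurs.

\paragraph{Output.}
The whole tree has no holes, so it has a single table. If this table is empty, report failure. Otherwise take its cheapest element $\Delta$ and return $\Delta/(1-\rho)$.

\medskip
The tests~\eqref{eq:leaftest} and~\eqref{eq:mergetest} ask for the inertia of a rational matrix, which can be computed exactly. The stored matrices are never changed after they are created at single nodes, so they have polynomial bit length. A piece has at most $|\mathcal G|^3$ labelings. By Observation~\ref{obs:count}, the running time is $(K\log d)^{\Oh(K^2)}$ times a polynomial. This is FPT time, because $(\ln d)^s\le s!\,d$ for every positive integer $s$.

\begin{claim}\label{cl:sound}
If $\Delta\in\mathcal T(P,\Lambda)$ and $\nu\in P$, then $\lambda_{k+1}(Y_\nu(\Delta,\Lambda))\ge1-(h(P)+1)\sigma$.
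\end{claim}

\begin{proof}[Proof of Claim]
For single nodes this is~\eqref{eq:leaftest}. For a candidate, $Y_\nu(\Delta,\Lambda)$ equals the matrix computed in the part containing $\nu$, unless $\nu\in P_2$ and $\eta\subset\nu$. In that case~\eqref{eq:mergetest} gives
\[
Y_\nu(\Delta,\Lambda)-Y_\nu(\Delta^2,\Lambda^2)=\Phi_{\eta\nu}^\T\big(Y_\eta(\Delta^1,\Lambda^1)-\Lambda_\eta\big)\Phi_{\eta\nu}\succeq-\sigma I .
\]
The claim follows by induction.
\end{proof}

So every purchase $\Delta$ in the last table has $\lambda_{k+1}(Y_\nu)\ge1-\rho$ at all nodes. Also $\Delta_\nu/(1-\rho)\succeq\Delta_\nu\succeq E_\nu$. Hence the output is always a cover.

Now let $\Delta^*$ be a reduced cover of price at most $\theta$, with totals $Y^*_\nu$. Let $\Delta^*_P$ be its restriction to $P$. For every node $\nu$, fix $\Lambda^*_\nu\in\mathcal G$ satisfying~\eqref{eq:grid} for $Y^*_\nu$. This gives a labeling $\Lambda^*$ of every piece. Since $Z_\tau(\Delta^*_P)\preceq Y^*_\tau\preceq I$, all majorants satisfy $w_\varphi(\Delta^*_P)\le1$. Put
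\[
u_\varphi(P)=w_\varphi(\Delta^*_P)+|P|/m .
\]
This quantity lies in $[1/m,2]$ and is additive over the parts of $P$. Call a purchase $\Delta$ on $P$ \emph{$\xi$-accurate} if
\[
|\varphi(\Delta)-\varphi(\Delta^*_P)|\le\xi\,u_\varphi(P)\quad\text{for every statistic $\varphi$ of $P$.}
\]
Let $\xi_h=2\gamma(h+2)$, so that $\xi_H=\sigma/(4K^2)\le\rho/2$. We need two facts about a $\xi$-accurate purchase $\Delta$ with $\xi\le\xi_H$.
\begin{enumerate}
\item[(a)] Every purchase with the same signature is $(\xi+2\gamma)$-accurate. Indeed, $|\varphi(\Delta)|\le\min(3,2u_\varphi(P))$, so this follows from~\eqref{eq:float}.
\item[(b)] If $\nu$ is the top of $P$, then $Y_\nu(\Delta,\Lambda^*)\succeq Y^*_\nu-\frac\sigma2I$. Indeed, each entry of $Z_\nu(\Delta)-Z_\nu(\Delta^*_P)$ has absolute value at most $2K\xi$. So this matrix has norm at most $2K^2\xi\le\sigma/2$. Moreover, $\Lambda^*_\eta\succeq Y^*_\eta$ at every hole.
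\end{enumerate}

\begin{claim}\label{cl:complete}
For every piece $P$, the table $\mathcal T(P,\Lambda^*)$ contains a $\xi_{h(P)}$-accurate purchase.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P=\{\nu\}$. Since $E_\nu\preceq\Delta^*_\nu\preceq I$, we can write $\Delta^*_\nu=E_\nu+SS^\T$ with $\|S\|_F^2\le K$. The algorithm approximates some point with the same sign pattern as $S$. By~(a), that point is $2\gamma$-accurate. Its approximation is therefore $3\gamma$-accurate, and $3\gamma\le\xi_0$. By~(b) and $\lambda_{k+1}(Y^*_\nu)\ge1$, it passes the test~\eqref{eq:leaftest}.

For a larger piece of level $h$, choose $\Lambda_\eta=\Lambda^*_\eta$. By induction, the tables of the two parts contain $\xi_{h-1}$-accurate purchases $\Delta^1$ and $\Delta^2$. By~\eqref{eq:grid} and~(b),
\[
\Lambda^*_\eta\preceq Y^*_\eta+\tfrac\sigma2I\preceq Y_\eta(\Delta^1,\Lambda^*)+\sigma I .
\]
So their union is a candidate. It is $\xi_{h-1}$-accurate, because $\varphi$ and $u_\varphi$ are additive. By~(a), the stored candidate with the same signature is $\xi_h$-accurate.
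\end{proof}

By Claim~\ref{cl:complete}, the last table contains a purchase of price at most $\price(\Delta^*)+2\xi_H\theta\le\price(\Delta^*)+\rho\theta$. This proves Lemma~\ref{lem:dp}.\qed

\section{The Algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\delta/5$. Let $\zeta$ be the largest power of two with $2kd\zeta/\rho\le\beta$ and $2d\zeta\|A\|_F^2\le\beta$. Compute $R$ by Lemma~\ref{lem:sketch}. Run Lemma~\ref{lem:dp} for every $\theta=2^i\beta$ with $i\ge0$ and $\theta\le4(\|A\|_F^2+\beta)$. Turn each cover found into a regular frame by Lemma~\ref{lem:cover}, and then into a matrix of rank at most $k$ by Lemma~\ref{lem:frames}. Return the cheapest of these matrices. Since $K=\Oh(k/\epsilon^2)$, the running time is as claimed.

Put $x=(\OPTl+\beta)/(1-\rho)$. By Lemmas~\ref{lem:frames} and~\ref{lem:sketch}, some $k$-frame has sketched value at most $x$. By Lemma~\ref{lem:cover}, there is a reduced cover $\Delta^*$ with $c(R)+\price(\Delta^*)\le x$. One of the values $\theta$ that we try lies in $[x,2x]$. For this value, Lemma~\ref{lem:dp} returns a cover $\Delta$ with
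\[
c(R)+\price(\Delta)\le\frac{1+2\rho}{1-\rho}\,x .
\]
The resulting frame $V$ and matrix $L$ satisfy
\[
\cost(L)\le c(V)\le(1+\rho)\hat c(V)+\beta\le\frac{(1+\rho)(1+2\rho)}{(1-\rho)^2}(\OPTl+\beta)+3\beta .
\]
The fraction is at most $1+10\rho\le1+\epsilon$, as $\rho\le1/10$. Hence
\begin{equation}\label{eq:final}
\cost(L)\le(1+\epsilon)\OPTl+\delta .
\end{equation}

It remains to remove $\delta$. If $A$ is locally of rank $k$, then $\OPTl=0$, and letting $\delta\to0$ in~\eqref{eq:final} shows that $\OPT=0$. Otherwise some block of $A$ has rank above $k$, and $\OPTl$ is at least the square of its smallest nonzero singular value. Clearing denominators turns this block into an integer matrix $B$. The product of the nonzero eigenvalues of $B^\T B$ is a positive integer, so each of them is at least $\|B\|_F^{-2d}$. This gives a computable bound $\ell\le\OPTl$ with $2^{-\poly(N)}\le\ell\le1$. Running the algorithm with $\epsilon/2$ and $\delta=\epsilon\ell/2$ gives $\cost(L)\le(1+\epsilon)\OPTl$.
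\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qs}]
The diagonal is unconstrained and the two triangles are independent, so it suffices to treat the strictly lower triangle. Take the rows $j\ge2$ of $M$ with $O_j=[j-1]$, and use the tree whose internal nodes are prefixes. The block at $[t]$ has the rows $j>t$ and the columns $i\le t$. These are the maximal submatrices below the diagonal. Thus the minimum error of an admissible lower triangle is $\OPTl$. If $\OPTl=0$, keep the lower triangle of $M$. Otherwise the preceding proof gives a matrix of rank at most $k$ and cost at most $(1+\epsilon)\OPTl$, and we use its entries below the diagonal.
\end{proof}

\section{A Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from {\sc Max Cut}. Let the graph have vertex set $[p]$, where $p\ge2$, and edge set $\mathcal E$. Put $q=p^2+1$. The columns form $q$ consecutive groups, and each group has one column per vertex. In group $i^2+1$, the column of vertex $i$ comes first. There are three kinds of rows.
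\begin{enumerate}
\item For each edge $ab$, a row with entries $1$ and $-1$ in the columns of $a$ and $b$ in the first group. It is observed on the first group.
\item For each $i\in[p]$, a row with the entry $M_1(i^2+1/p)/i$ in the first column of group $i^2+1$, where $M_1=p^2q$. It is observed up to and including that column.
\item For each $i\in[p]$, a fully observed row with the entry $M_2$ in all columns of vertex $i$. Here $M_2=p\lceil B\rceil$, and $B\ge1$ is the total squared norm of the rows of the first two kinds.
\end{enumerate}
All other observed entries are zero. The pattern is monotone.

The rows of a solution are multiples of one vector $v$, which we scale so that $\|v\|^2=q$. For a fixed $v$, row $j$ costs at best the squared distance from $a_j$ to $\R\,I_{O_j}v$. For $x\in\R^p$, let $\bar x$ have the value $x_i$ in all columns of vertex $i$. Write $v=\bar x+y$, with $y$ orthogonal to all vectors of this form. The rows of the third kind cost $M_2^2\big((p-1)q+\|y\|^2\big)$. Let $g(v)$ be the cost of the other rows. It does not change when $v$ is scaled, and $0\le g\le B$.

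For a unit vector $x$, the $i$th row of the second kind contributes to $g(\bar x)$ the amount
\[
M_1^2\,\frac{(i^2+1/p)^2}{i^2+x_i^2}
=M_1^2\Big(i^2+\tfrac1p-\big(x_i^2-\tfrac1p\big)+\frac{(x_i^2-1/p)^2}{i^2+x_i^2}\Big).
\]
Hence, with $\kappa=2|\mathcal E|+M_1^2\sum_i(i^2+1/p)$,
\[
g(\bar x)=\kappa-\sum_{ab\in\mathcal E}(x_a-x_b)^2+M_1^2\sum_{i}\frac{(x_i^2-1/p)^2}{i^2+x_i^2}.
\]
Let $\chi$ be the size of a maximum cut, and put $g_0=\kappa-4\chi/p$. A vector in $\{\pm1/\sqrt p\}^p$ that encodes a maximum cut gives $g=g_0$. For any unit vector $x$, let $z\in\{\pm1/\sqrt p\}^p$ have the same signs, and put $t=\|x-z\|$. We have $(x_i^2-1/p)^2\ge(x_i-z_i)^2/p$, and the Laplacian of the graph has norm at most $p$. Therefore
\[
g(\bar x)\ge g_0-2pt+\frac{M_1^2t^2}{pq}\ge g_0-\frac{p^3q}{M_1^2}\ge g_0-\frac1p .
\]

Now consider a general $v=\bar x+y$. If $\|y\|>1/2$, then $M_2^2\|y\|^2\ge B\ge g_0$. If $\|y\|\le1/2$, then $\|x\|>1/2$. Every observed set contains the first group, so the sine of the angle between $I_{O_j}v$ and $I_{O_j}\bar x$ is at most $2\|y\|$. This gives $g(v)\ge g(\bar x)-2B\|y\|$, and so
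\[
g(v)+M_2^2\|y\|^2\ge g_0-\frac1p-\frac{B^2}{M_2^2}\ge g_0-\frac2p .
\]
Altogether,
\[
g_0-2/p\le\OPT-M_2^2(p-1)q\le g_0 .
\]
The optimum is positive and bounded by a polynomial in $p$. So for some $\epsilon=1/\poly(p)$, a $(1+\epsilon)$-approximation estimates it within $1/p$. The possible values of $g_0$ are $4/p$ apart, so this estimate determines $\chi$.
\end{proof}

\section{Concluding Remarks}

We have shown that rank-$k$ approximation with monotone, and more generally laminar, missing data has an EPTAS for every fixed $k$, and no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Several questions remain.

The first concerns patterns in which each row is observed on an arbitrary interval, as with feature tracks in structure from motion. Overlapping intervals do not form a tree, and we do not know whether a PTAS exists for them.

The second concerns other loss functions. Both the sketch and the passage to covers rely on the Pythagorean identity, so the entrywise $\ell_1$ loss seems to require a different approach.

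Finally, we have not determined the right dependence on the parameters. Can the exponent $k^2/\epsilon^4$ be lowered substantially? Is there a scheme whose running time is polynomial in $k$ for every fixed $\epsilon$?

\end{document}
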